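\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption (A)}
\newtheorem*{claim}{Claim}

\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\eps}{\varepsilon}

\title{\bf Sharp oracle inequalities and the optimal dependence on curvature in generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

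\begin{document}
\maketitle

\begin{abstract}
We consider possibly misspecified generalized linear models (GLM) with fixed design. Let $\kappa$ be the ratio of the upper and lower bounds on the variance function. The oracle inequality of Abramovich \& Grinshtein for the Kullback-Leibler risk has leading constant $4/3$ and a remainder proportional to $\kappa$. Under the same assumption we prove an oracle inequality with leading constant one, exponential deviations and a remainder proportional to $\kappa^{2/3}$. A matching lower bound shows that the exponent $2/3$ is optimal, whereas estimators that are linear combinations of the predictors cannot improve on $\kappa$. For leading constant $1+\eps$ the optimal factor is $\min(\kappa^{2/3},\sqrt{\kappa/\eps})$, up to powers of $\ln\kappa$.
\end{abstract}

\section{Introduction}

An oracle inequality compares the risk of an estimator with that of the best model in a given collection. When all the models are wrong their approximation errors may be large, and it matters whether the inequality is \emph{sharp}, that is, has leading constant one. For Gaussian regression sharp inequalities with optimal remainders are well understood. See Leung \& Barron (2006), Dalalyan \& Tsybakov (2008), Rigollet \& Tsybakov (2011) and Dai, Rigollet \& Zhang (2012).

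In GLM the variance depends on the natural parameter. It is usually assumed to lie between two constants, whose ratio $\kappa$ may be very large. For $p$ predictors and a design of rank $r$, Rigollet (2012) proved sharp Kullback-Leibler oracle inequalities with remainders of order $\kappa\ln p$ for the best single predictor and $\kappa r$ for the best linear combination. Abramovich \& Grinshtein (2016), hereafter AG, treated general model selection by penalized maximum likelihood. Their main theorem has leading constant $4/3$, and for $p_0$-sparse models its remainder is of order $\kappa\min(p_0\ln(pe/p_0),r)$. They conjectured that averaging over models would bring the constant down to one. Their lower bound is proportional to $1/\kappa$, so the role of $\kappa$ was left undetermined.

Related work concerns other losses or particular families. Baraud \& Chen (2020) and Chen (2022) need no bounds on the variance, but use a Hellinger loss and larger leading constants. Li, Yi \& Neykov (2025) find minimax rates for well-specified constrained models, with the range of the natural parameter treated as fixed. For logistic loss, Foster \emph{et al.} (2018) showed that the dependence on this range improves greatly if predictions may leave the model.

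In this paper we obtain leading constant one and determine the optimal dependence on $\kappa$ under the assumption of AG. It turns out to be $\kappa^{2/3}$. To our knowledge, all earlier sharp oracle inequalities for general exponential families are at best linear in $\kappa$. We show that this is unavoidable for estimators in the span of the predictors. Our estimator leaves the span: it uses each response a second time, to correct its own coordinate.

Section 2 describes the setup. Section 3 contains the upper and lower bounds and the example of logistic regression. Section 4 deals with structural constraints and aggregation. The proofs are in the Appendix.

\section{The GLM setup}

\subsection{Notation and preliminaries}

We observe independent $Y_1,\ldots,Y_n$, where $Y_i$ has density $f_{\theta_i}$ from a natural exponential family
$$
f_\theta(y)=\exp\left\{\frac{y\theta-b(\theta)}{a}+c(y,a)\right\},\qquad\theta\in\R,
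$$
with known $a$ and $b$. We write $P_{\bt}$ and $\E_{\bt}$ for the law of $\bY$ and its expectation. The following is the assumption of AG.

\begin{assumption}
All $\theta_i$ belong to a closed, possibly unbounded, interval $\Theta$. For some $0<\cl\le\cu<\infty$ one has $b''\le\cu$ on $\R$ and $b''\ge\cl$ on $\Theta$.
\end{assumption}

Put $\kappa=\cu/\cl$. The loss is the Kullback-Leibler divergence
$$
KL(\bt,\bz)=\frac1a\sum_{i=1}^n\{b(\zeta_i)-b(\theta_i)-b'(\theta_i)(\zeta_i-\theta_i)\}.
$$
The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

\subsection{Models and weights}

We consider any countable collection of models $M$. A model is a nonempty set $\Theta_M\subseteq\Theta^n$ contained in a linear subspace $E_M\subseteq\R^n$ of dimension $d_M$. It carries a weight $w_M$, where $\sum_Me^{-w_M}\le1$. Let $KL(\bt,\Theta_M)=\inf_{\bz\in\Theta_M}KL(\bt,\bz)$. The true $\bt$ is an arbitrary point of $\Theta^n$.

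In variable selection with an $n\times p$ design matrix $X$ of rank $r\ge1$, a model is a set $M$ of columns, $E_M$ is their span and $\Theta_M=E_M\cap\Theta^n$. Models with empty $\Theta_M$ are discarded. No condition is imposed on $X$.

\section{Main results}

\subsection{General upper bounds}

\begin{theorem}\label{th:sharp}
Let Assumption (A) hold. For an absolute constant $C$, put
$$
\tau=C\kappa^{2/3},\qquad O(\bt)=\inf_M\{KL(\bt,\Theta_M)+\tau(d_M+w_M+1)\}.
$$
There exists an estimator $\widehat\bt$ with values in $\Theta^n$ such that
\begin{equation}\label{eq:main}
\E_{\bt}\exp\left\{\frac{KL(\bt,\widehat\bt)-O(\bt)}{\tau}\right\}\le1\qquad\text{for all }\bt\in\Theta^n.
\end{equation}
In particular, $\E_{\bt}KL(\bt,\widehat\bt)\le O(\bt)$, and $P_{\bt}\{KL(\bt,\widehat\bt)>O(\bt)+\tau x\}\le e^{-x}$ for all $x>0$.
\end{theorem}

To compare with Theorem 1 of AG, take their weights $L_k$, which satisfy $\sum_Me^{-|M|L_{|M|}}\le S$ with the saturated model counted once. The choice $w_M=|M|L_{|M|}+\ln S$ gives
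$$
\E_{\bt}KL(\bt,\widehat\bt)\le\inf_M\left\{KL(\bt,\Theta_M)+C\kappa^{2/3}\big(|M|(1+L_{|M|})+\ln S\big)\right\}.
$$
Thus $4/3$ becomes $1$, $\kappa$ becomes $\kappa^{2/3}$, and the bound also holds in deviation. If a leading constant above one is acceptable, the exponent drops further.

\begin{theorem}\label{th:eps}
Let Assumption (A) hold and $0<\eps\le1$. There exists an estimator satisfying (\ref{eq:main}) with
$$
\tau=C\sqrt{\kappa\{\eps^{-1}+\ln(e\kappa)\}},\qquad
O(\bt)=\inf_M\{(1+\eps)KL(\bt,\Theta_M)+\tau(d_M\ln(e\kappa)+w_M+1)\}.
$$
\end{theorem}

\subsection{Risk bounds for sparse models}

Let $\cb(p_0)=\{\bb\in\R^p:\|\bb\|_0\le p_0,\ X\bb\in\Theta^n\}$. For $\eps\ge0$ define the excess risk
$$
\Delta_\eps(\widehat\bt,p_0)=\sup_{\bt\in\Theta^n}\Big\{\E_{\bt}KL(\bt,\widehat\bt)-(1+\eps)\inf_{\bb\in\cb(p_0)}KL(\bt,X\bb)\Big\}.
$$
Give weight $2k\ln(pe/k)$ to each model of size $k\ge1$ and weight $1$ to the whole column space. These weights are admissible since $\binom pk\le(pe/k)^k$ and $(e-1)^{-1}+e^{-1}<1$.

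\begin{corollary}\label{cor:sparse}
For any design and simultaneously for all $1\le p_0\le p$, the estimators of Theorems \ref{th:sharp} and \ref{th:eps} satisfy, respectively,
$$
\Delta_0(\widehat\bt,p_0)\le C\kappa^{2/3}\min\Big(p_0\ln\frac{pe}{p_0},\,r\Big),\qquad
\Delta_\eps(\widehat\bt,p_0)\le C\sqrt{\kappa\{\eps^{-1}+\ln(e\kappa)\}}\;p_0\ln\frac{\kappa pe}{p_0}.
$$
\end{corollary}

\subsection{Minimax optimality}

\begin{theorem}\label{th:lower}
There is an absolute constant $\kappa_0$ such that the following holds for all $\kappa\ge\kappa_0$ and $1\le p_0\le p$.
\begin{enumerate}
\item For each $0\le\eps\le1$ there exist a family satisfying Assumption (A) with $\cu/\cl\le\kappa$ and a design with $p$ columns such that every estimator has
$$
\Delta_\eps(\widehat\bt,p_0)\ge c\min\big(\kappa^{2/3},\sqrt{\kappa/\eps}\big)\,p_0\ln\frac{pe}{p_0}.
$$
\item There exist such a family and an orthogonal design with $p$ columns for which every estimator of the form $X\widehat\bb$ has $\Delta_0(X\widehat\bb,p)\ge c\kappa p$.
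\end{enumerate}
\end{theorem}

\begin{corollary}
For all $\kappa\ge\kappa_0$ and $1\le p_0\le p$,
$$
\sup\ \inf_{\widehat\bt}\ \Delta_0(\widehat\bt,p_0)\asymp\kappa^{2/3}\,p_0\ln\frac{pe}{p_0},
$$
where the supremum is over all families with $\cu/\cl\le\kappa$ and all designs with $p$ columns, and the constants are absolute. The rate is attained without knowing $p_0$.
\end{corollary}

\noindent{\bf Remark 1.} For $\eps\le\kappa^{-1/3}$ the bounds on $\Delta_\eps$ match up to constants. For larger $\eps$ they match up to a factor $\ln^{3/2}(e\kappa)$, which we have not removed. In particular, with the constant $4/3$ of AG the right exponent of $\kappa$ is $1/2$.

\medskip
\noindent{\bf Remark 2.} Any average of the model-wise maximum likelihood estimators of $\bt$ has the form $X\widehat\bb$. By the second part of Theorem \ref{th:lower}, no such average can satisfy Theorem \ref{th:sharp}.

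\medskip
\noindent{\bf Remark 3.} Theorems \ref{th:sharp} and \ref{th:eps} are existence results. The estimator is a limit of averages of Bayes rules, and we do not provide an algorithm. The constants are large and have not been optimized.

\medskip
\noindent{\bf Remark 4.} Several tools are borrowed. Combining posterior sampling, mutual information and minimax duality follows Russo \& Van Roy (2016) and Lattimore \& Szepesv\'ari (2019). Chaining of information bounds appears in Asadi, Abbe \& Verd\'u (2018). Lemma \ref{lem:sc} shows that a bounded variance function forces generalized self-concordance in the sense of Bach (2010). Its proof adapts a reflection argument of Michelen \& Sahasrabudhe (2019). See Liu \emph{et al.} (2024) for self-concordance under weaker tail conditions, with a nonconstant factor.

\subsection{Example: logistic regression}

For Bernoulli responses and $\Theta=[-C_0,C_0]$ one has $\kappa=\cosh^2(C_0/2)\asymp e^{C_0}$. Corollary \ref{cor:sparse} replaces the factor $e^{C_0}$ of AG by $e^{2C_0/3}$ and gives leading constant one. Theorem \ref{th:lower} concerns the worst family allowed by Assumption (A), and we do not claim optimality in $C_0$ for this particular family. Methods specific to logistic loss can have a much milder dependence on $C_0$ (cf. Foster \emph{et al.}, 2018).

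\section{Extensions}

\subsection{Structural constraints}

Suppose only $m(k)$ models of size $k\ge1$ are admissible, as in ordered, hierarchical or group selection. With $w_M=\ln m(|M|)+|M|$, Theorem \ref{th:sharp} gives a sharp inequality with remainder $C\kappa^{2/3}\max\{\ln m(|M|),|M|\}$.

\subsection{Aggregation}

The cases $p_0=1$ and $p_0=p$ of Corollary \ref{cor:sparse} give remainders $C\kappa^{2/3}\min(\ln(pe),r)$ for model selection aggregation and $C\kappa^{2/3}r$ for linear aggregation. Under Assumption (A), they improve the bounds of Rigollet (2012, Theorems 3.1--3.4) by a factor of order $\kappa^{1/3}$.

\section*{Appendix}

Replacing $Y$ by $Y/\sqrt{a\cu}$ and $\theta$ by $\theta\sqrt{\cu/a}$, we assume $a=\cu=1$ in the proofs of the upper bounds. We write $K$ for $KL$, for vectors and for scalars. When the parameter is $\theta$, we put $\xi=Y-b'(\theta)$. We repeatedly use the variational inequality
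\begin{equation}\label{eq:dv}
\E_Pf\le\mathrm{KL}(P\|Q)+\ln\E_Qe^f.
\end{equation}

\begin{lemma}\label{lem:sc}
If $b''\le1$ on $\R$, then $|b'''|\le8b''$ on $\R$.
\end{lemma}

\begin{proof}
The Laplace transform $e^b$ extends to an entire function $\Phi$. For independent $Y,Y'\sim P_t$,
$$
1\ge|\Phi(t+iu)|^2/\Phi(t)^2=\E\cos\{u(Y-Y')\}\ge1-u^2.
$$
Hence $b$ extends analytically to the strip $|u|<1$, and $h(t,u)=\operatorname{Re}b(t+iu)$ satisfies $\frac12\ln(1-u^2)\le h(t,u)-b(t)\le0$.

Fix $0<v<1/2$. On the strip $0\le u\le v$, the function $h(t,u)-h(t,2v-u)$ is bounded and harmonic. It is nonnegative for $u=0$ and zero for $u=v$. By the maximum principle it is nonnegative, so $\operatorname{Im}b'(t+iv)=-\partial_uh(t,v)\ge0$.

Therefore $\operatorname{Im}b'(t+e^{i\varphi}/2)\ge0$ for $0\le\varphi\le\pi$. The first two sine coefficients of this function are $b''(t)/2$ and $b'''(t)/8$. The bound $|\sin2\varphi|\le2\sin\varphi$ completes the proof.
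\end{proof}

Integrating Lemma \ref{lem:sc} gives
\begin{gather}
b''(s)\le e^{8|s-t|}b''(t),\qquad b''(s)\le b''(t)+8|b'(s)-b'(t)|,\label{eq:sc1}\\
K(t,t+h)\ge c\min(h^2,|h|)\,b''(t)\quad(h\in\R),\label{eq:sc2}\\
\ln\E_te^{h\xi}=K(t,t+h)\le Ch^2b''(t)\quad(|h|\le3).\label{eq:sc3}
\end{gather}
Put $q(t,m)=\E_t\min\{(Y-m)^2,1\}$. Then
\begin{equation}\label{eq:q}
\E_t\xi^2e^{2|\xi|}\le Cb''(t),\qquad c\,b''(t)\le q(t,m)\le b''(t)+|b'(t)-m|.
\end{equation}
The first bound follows from (\ref{eq:sc3}) and $x^2e^{2|x|}\le C(\cosh3x-1)$. The last is immediate. For the middle one take $Z=Y-Y'$ and note that
$$
(\E Z^2)^2\le\E\min(Z^2,1)\,\E\max(Z^2,Z^4)\le4q(t,m)\cdot Cb''(t).
$$
In particular,
\begin{equation}\label{eq:abs}
b''(t)\le C\E_t|\xi|,\qquad\ln\E_te^{|\xi|}\le C\E_t|\xi|.
\end{equation}

Let $\Theta_1$ be the closed $1$-neighbourhood of $\Theta$. Until the proof of Theorem \ref{th:lower} we replace $\kappa$ by the maximum of $e^8\kappa$ and a sufficiently large absolute constant. This affects only the constants in the theorems. By (\ref{eq:sc1}), $b''\ge1/\kappa$ on $\Theta_1$. Put $\ell=\ln\kappa$.

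\begin{lemma}\label{lem:test}
For $t\in\Theta_1$ there is a function $g_t:\R\to[-1,1]$ with the following property. Let $\theta\in\Theta_1$, $x=b'(\theta)-b'(t)$ and $\nu=|\E_\theta g_t(Y)|$. Then
$$
\nu\ge c\min\{1,\ |x|+(\theta-t)^2/\kappa\},\qquad
\ln\E_\theta e^{-sxg_t(Y)}\le-s|x|\nu/2\quad(0\le s\le c).
$$
\end{lemma}

\begin{proof}
Let $y_0$ be a median of $P_t$. Put $g_t(y)=\operatorname{sign}(y-y_0)$ for $y\ne y_0$, and choose $g_t(y_0)$ so that $\E_tg_t=0$. By symmetry suppose $\theta>t$. Since $\Lambda=f_\theta/f_t$ is increasing,
$$
\E_\theta g_t=\E_t|\Lambda-\Lambda(y_0)|\ge\tfrac12\E_t|\Lambda-1|\ge1-\E_t\sqrt\Lambda=1-e^{-\beta},
$$
where $\beta=\frac12\int_t^\theta\min(u-t,\theta-u)b''(u)\,du\ge(\theta-t)^2/(8\kappa)$.

If $\theta-t\ge1$, then (\ref{eq:sc1}) gives $\beta\ge c\int_t^\theta b''=cx$. If $\theta-t\le1$, then under $P_t$ we have $|\ln\Lambda|\le(\theta-t)(|\xi|+1)$. By (\ref{eq:q}) and (\ref{eq:sc1}), $\E_t\xi^2|\Lambda-1|\le C(\theta-t)b''(t)\le Cx$. Thus $x^2=\{\E_t\xi(\Lambda-1)\}^2\le Cx\,\E_t|\Lambda-1|$. This proves the first assertion.

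For $x\le4$, Hoeffding's lemma bounds the logarithm in the second assertion by $-sx\nu+s^2x^2/2$. This suffices since $\nu\ge cx$. For $x>4$, use $|y_0-b'(t)|\le1$ and the sub-Gaussian bound $P_\theta(Y\le y_0)\le e^{-(x-1)^2/2}$. The logarithm is at most $-sx+(e^{2sx}-1)e^{-(x-1)^2/2}$, which is at most $-sx/2$ for $s\le1/4$.
\end{proof}

For a single observation, let $\widetilde\theta$ be the maximum likelihood estimator over $\Theta_1$, and put
$$
\Gamma(s)=\ln\frac{f_{\widetilde\theta}(Y)}{f_s(Y)},\qquad W=\sup_{u\in\R}\ln\frac{f_u(Y)}{f_\theta(Y)}.
$$
Then $W\ge\max\{\Gamma(\theta),\xi^2/2\}$, and Chernoff's bound gives $P_\theta(W>x)\le2e^{-x}$. For $\theta,s\in\Theta_1$,
\begin{equation}\label{eq:gamma}
(s-\widetilde\theta)^2\le2\kappa\Gamma(s),\qquad K(\theta,s)=\Gamma(s)-\Gamma(\theta)+\xi(s-\theta).
\end{equation}
Consequently, with $Z=\max\{\Gamma(s),W\}$,
\begin{equation}\label{eq:crude}
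K(\theta,s)\le Z+\sqrt{8\kappa Z}\,|\xi|\le5\sqrt\kappa\,Z.
\end{equation}

The next lemma repairs an estimator on an unobserved event $F$. Here and below, $\E$ and $P$ refer to a general joint law, while $\E_\theta$ always integrates $Y$ against $P_\theta$. Mutual information is denoted by $I(\cdot\,;\cdot)$.

\begin{lemma}\label{lem:repair}
Let $\theta\in\Theta_1$, a real variable $Y$ and an event $F$ have an arbitrary joint law, and put $\cI_1=\E\,\mathrm{KL}(\Law(Y|\theta,\one_F)\|P_\theta)$. For any $\phi=\phi(Y)\in\Theta_1$ there exists $\widehat\theta=\widehat\theta(Y)\in\Theta_1$ such that
$$
\E K(\theta,\widehat\theta)\le\E K(\theta,\phi)\one_{F^c}+C\,\E\big(\ell+\sqrt{\kappa\ell}\,\E_\theta|\xi|\big)\one_F+C\sqrt{\kappa\ell}\,\{I(\one_F;Y)+\cI_1\}.
$$
\end{lemma}

\begin{proof}
Put $x_0=\lceil12\ell\rceil$. Let $x$ be the smallest integer $x\ge x_0$ with $P\{\Gamma(\phi)>2x\}\ge e^{-x/4}$, and let $x=\infty$ if there is none. Define $\widehat\theta$ as the point of the interval $\{s\in\Theta_1:\Gamma(s)\le x\}$ nearest to $\phi$. Then $U:=\Gamma(\widehat\theta)=\min\{\Gamma(\phi),x\}$.

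Since $\E_\theta e^{W/2}\one_{W>u}\le4e^{-u/2}$, (\ref{eq:dv}) gives, for $u\ge0$,
\begin{equation}\label{eq:W}
\E W\one_{W>u}\le2\cI_1+8e^{-u/2},\qquad\E W\one_{W>u}\one_F\le2\cI_1+8e^{-u/2}P(F).
\end{equation}

Consider first $F^c$. If $x=\infty$, then $\widehat\theta=\phi$, so suppose $x<\infty$. When $W>x$, (\ref{eq:crude}) gives $K(\theta,\widehat\theta)\le5\sqrt\kappa W$. When $W\le x$, the point $\widehat\theta$ lies between $\theta$ and $\phi$, so
$$
K(\theta,\phi)-K(\theta,\widehat\theta)\ge(\phi-\widehat\theta)^2/(2\kappa).
$$
If also $\Gamma(\phi)>2x$, then by (\ref{eq:gamma}) the same difference is at least $x-\sqrt{2x}\,|\phi-\widehat\theta|$. One of these two lower bounds is at least $1/(2\kappa)$. Hence
$$
\E\{K(\theta,\widehat\theta)-K(\theta,\phi)\}\one_{F^c}\le6\sqrt\kappa\,\E W\one_{W>x}-\frac{e^{-x/4}-P(F)}{2\kappa}\le12\sqrt\kappa\,\cI_1+P(F),
$$
by (\ref{eq:W}) and $e^{-x/4}\le\kappa^{-3}$.

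On $F$ we use (\ref{eq:crude}) in the form
$$
K(\theta,\widehat\theta)\le2x_0+4\sqrt{\kappa x_0}\,|\xi|+5\sqrt\kappa\,(U\one_{U>2x_0}+W\one_{W>2x_0}).
$$
The choice of $x$ ensures $P(U>2j)\le e^{-j/4}$ for all integers $j\ge x_0$. Thus $\E e^{U/16}\one_{U>2x_0}\le C\kappa^{-3/2}$. Applying (\ref{eq:dv}) to $\Law(Y|F)$ and $\Law(Y)$ gives
$$
\E U\one_{U>2x_0}\one_F\le16I(\one_F;Y)+C\kappa^{-3/2}P(F).
$$
The term with $W$ is bounded by (\ref{eq:W}). Finally, (\ref{eq:dv}) and (\ref{eq:abs}) give $\E|\xi|\one_F\le\cI_1+C\,\E(\one_F\E_\theta|\xi|)$. Adding these bounds proves the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{th:sharp}}

\noindent{\em Step 1. Reduction to a Bayes problem.} We shall prove the following.

\begin{claim}
Let $(\bt,\bY)$ have any joint law in which $\bt$ takes finitely many values in $\Theta^n$ and $\cI_0=\E\,\mathrm{KL}(\Law(\bY|\bt)\|P_{\bt})$ is finite. Let a model $M^0$ and a point $\bz^*\in\Theta_{M^0}$ be functions of $\bt$. Then
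$$
\mathcal R:=\inf_{\widehat\bt}\E K(\bt,\widehat\bt(\bY))\le\E K(\bt,\bz^*)+C\kappa^{2/3}H,\qquad H=\E(d_{M^0}+w_{M^0}+1)+\cI_0.
$$
\end{claim}

We first deduce the theorem. Choosing $(M^0,\bz^*)$ almost optimally, the Claim gives $\mathcal R\le\E O(\bt)+\tau\cI_0$. Put $\Psi(\bt,\bz)=\exp\{(K(\bt,\bz)-O(\bt))/\tau\}$, which is strictly convex in $\bz$.

For a finitely supported prior $\pi$, let $\widehat\bt(\mathbf y)$ minimize $\sum_{\bt}\pi(\bt)f_{\bt}(\mathbf y)\Psi(\bt,\bz)$ over $\bz\in\R^n$. The minimizer lies in the smallest box containing the support of $\pi$. Let $Z_\pi=\sum_{\bt}\pi(\bt)\E_{\bt}\Psi(\bt,\widehat\bt)$, and let $\widetilde P$ have the bounded density $\Psi(\bt,\widehat\bt(\bY))/Z_\pi$ with respect to $\pi\otimes P_{\bt}$. The first-order condition for $\widehat\bt$ says that it is the Bayes rule for the loss $K$ under $\widetilde P$. The Claim, applied to $\widetilde P$, yields
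$$
\ln Z_\pi=\frac{\widetilde\E\{K(\bt,\widehat\bt)-O(\bt)\}}{\tau}-\mathrm{KL}(\widetilde P\|\pi\otimes P_{\bt})\le\cI_0-\mathrm{KL}(\widetilde P\|\pi\otimes P_{\bt})\le0.
$$

Take a dense sequence $\bt_1,\bt_2,\ldots$ in $\Theta^n$. By convexity and the separation theorem in $\R^m$, there are $\Theta^n$-valued estimators $\widehat\bt_m$ with $\E_{\bt_j}\Psi(\bt_j,\widehat\bt_m)\le1+1/m$ for $j\le m$. They are bounded in $L^2(P_{\bt_1})$, because $\|\bt-\bz\|^2\le2\kappa K(\bt,\bz)$. By Mazur's lemma, suitable convex combinations of the tails of this sequence converge almost everywhere to an estimator $\widehat\bt$. All $P_{\bt}$ are equivalent, so Fatou's lemma gives (\ref{eq:main}) at every $\bt_j$. The function $O$ is upper semicontinuous, being an infimum of continuous functions. Another application of Fatou's lemma extends (\ref{eq:main}) to $\Theta^n$.

It remains to prove the Claim. We use the parameters
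$$
\eta=\kappa^{-2/3},\qquad\lambda=\kappa^{-5/8},\qquad R=\kappa^{2/5},\qquad T=\kappa^{3/5}.
$$
Since $\kappa$ is large,
\begin{equation}\label{eq:par}
\lambda T\text{ and }\sqrt{\kappa\ell}/T\text{ are below any prescribed absolute constant.}
\end{equation}
Put $\varrho(\delta)=\eta\delta^2$ for $0\le\delta\le R$, and $\varrho(\delta)=\lambda\min(\delta,T)^2$ for $\delta>R$.

\medskip
\noindent{\em Step 2. Three exchangeable copies of the oracle.}
Given $(\bt,\bY)$, draw a standard Gaussian vector on $E_{M^0}$ conditioned to lie in $[-1,1]^n$. Add it to $\bz^*$ and call the result $\bz^0\in\Theta_1^n$. Write $d=d_{M^0}$. Before conditioning, the coordinates have variances $h_i\le1$ with sum $d$. \v Sid\'ak's (1967) inequality states that for a centered Gaussian vector $P(|Z_i|\le1\text{ for all }i)\ge\prod_iP(|Z_i|\le1)$. So the conditioning event has probability at least $\prod_ie^{-2h_i}=e^{-2d}$.

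The added vector is therefore symmetric, with density at most $e^{2d}$ times the Gaussian one. By (\ref{eq:dv}) its mean squared norm is at most $10d$. Hence
\begin{equation}\label{eq:blur}
\E K(\bt,\bz^0)\le\E K(\bt,\bz^*)+5\E d_{M^0}.
\end{equation}

Let $\omega^0=(M^0,\bz^0)$. Given all the preceding variables, draw $\omega^j=(M^j,\bz^j)$, $j=1,2$, independently from $\Law(\omega^0|\bY)$. Then $\omega^0,\omega^1,\omega^2$ are i.i.d.\ given $\bY$. Put
$$
\mathcal G=\sigma(\bt,\omega^0,\omega^1,\omega^2),\qquad\cI=\E\,\mathrm{KL}(\Law(\bY|\mathcal G)\|P_{\bt}),
$$
$$
D=\E\|\bz^0-\bz^1\|^2,\qquad H'=H+\ell\,\E d_{M^0}+D/\kappa^2.
$$
Note that $D<\infty$. We show that
\begin{equation}\label{eq:info}
\cI+I(\omega^0;\bY|\omega^1,\omega^2)\le CH'.
\end{equation}
For $\bz'\in\R^n$, let $Q_{\bz'}$ be the sub-probability that gives mass $e^{-w_M}$ to $M$ and draws $\bz\in E_M$ from the Gaussian law with covariance $\kappa^2I$, centered at the projection of $\bz'$. By the density bound above, the log-density of $\Law(\omega^0|\bY)$ with respect to $Q_{\bz'}$ is at most
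$$
w_M+(2+\ell)d_M+\|\bz-\bz'\|^2/(2\kappa^2).
$$
Take for $\bz'$ a copy that appears in the conditioning. It follows that each of
$$
I(\omega^1;\bY|\bt,\omega^0),\qquad I(\omega^2;\bY|\bt,\omega^0,\omega^1),\qquad I(\omega^0;\bY|\omega^1,\omega^2)
$$
is at most $CH'$. Since $\cI$ equals $\cI_0$ plus the first two, (\ref{eq:info}) follows.

By (\ref{eq:dv}), any $\mathcal G$-measurable functions $f_i$ satisfy
\begin{equation}\label{eq:dec}
\E\sum_if_i(Y_i)\le\cI+\E\sum_i\ln\E_{\theta_i}e^{f_i(Y_i)}.
\end{equation}

\medskip
\noindent{\em Step 3. A benchmark.}
We now omit the coordinate index $i$, and $\sum$ means summation over it. Put
$$
V=b''(\theta),\qquad K_j=K(\theta,\zeta^j),\qquad\delta_{jk}=|\zeta^j-\zeta^k|,\qquad F=\{\max_{j,k}\delta_{jk}>T\}.
$$
Let $\gamma(\delta)=1$ for $\delta\le T$ and $\gamma(\delta)=T/(2\delta)$ otherwise. With $\gamma_j=\gamma(\delta_{0j})$, define
$$
\bar K=\frac12\sum_{j=1,2}\{(1-\gamma_j)K_0+\gamma_jK_j\}.
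$$
On $F^c$ this is $(K_1+K_2)/2$. The quantity
$$
\gamma_j\{K_j-K_0-\xi(\zeta^j-\zeta^0)\}=\gamma_j\{b(\zeta^j)-b(\zeta^0)-Y(\zeta^j-\zeta^0)\}
$$
is antisymmetric in $(\zeta^0,\zeta^j)$ and does not involve $\theta$. It therefore has mean zero. With $\psi(v)=\gamma(|v|)v$ we obtain
\begin{equation}\label{eq:bench}
\E\sum\bar K=\E K(\bt,\bz^0)+\mathcal N,\qquad\mathcal N=\E\sum\xi\,\psi(\zeta^1-\zeta^0).
\end{equation}

We next show that on $F$
\begin{equation}\label{eq:far}
\bar K\ge T^2/(32\kappa),\qquad\E_\theta|\xi|\le32\bar K/T.
\end{equation}
Let $r_j=|\zeta^j-\theta|$, so that $\max_jr_j>T/2$. Let $k_*$ be the minimum of $K(\theta,s)$ over $s\in\Theta_1$ with $|s-\theta|=T/2$. By convexity, $K_j\ge2k_*r_j/T$ whenever $r_j\ge T/2$. There are three cases.
\begin{itemize}
\item The largest $r_j$ has $j\in\{1,2\}$. Then $\gamma_j\ge T/(4r_j)$, so $\gamma_jK_j\ge k_*/2$.
\item The largest is $r_0$ and some $\delta_{0j}>T$. Then $(1-\gamma_j)K_0\ge k_*/2$.
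\item The largest is $r_0$ and $\delta_{01},\delta_{02}\le T$. Then $\gamma_1=\gamma_2=1$ and $\delta_{12}>T$, so $\max(K_1,K_2)\ge k_*$.
\end{itemize}
Thus $\bar K\ge k_*/4$, while $k_*\ge T^2/(8\kappa)\ge1$. Moreover, $\ln\E_\theta e^{h\xi}=k_*$ for some $h=\pm T/2$. Hence $\frac T4\E_\theta|\xi|=\E_\theta(h\xi)_+\le\ln(1+e^{k_*})\le2k_*$, which proves (\ref{eq:far}).

\medskip
\noindent{\em Step 4. An estimator that beats the benchmark.}
In each coordinate put
$$
\delta=\delta_{12},\qquad t=\frac{\zeta^1+\zeta^2}2,\qquad J=\frac{K(t,\zeta^1)+K(t,\zeta^2)}2\ge\frac{\delta^2}{8\kappa},\qquad\phi=t+\frac\delta8g_t(Y),
$$
and let $x$ and $\nu$ be as in Lemma \ref{lem:test}. Convexity gives $K(t,\phi)\le J/2$, so
$$
K(\theta,\phi)=\frac{K_1+K_2}2-J-x(\phi-t)+K(t,\phi)\le\frac{K_1+K_2}2-\frac J2-\frac\delta8xg_t(Y).
$$
Define
$$
\Sigma_0=\E\sum(J+\delta|x|\nu)\one_{F^c},\qquad\Sigma_1=\E\sum\bar K\one_F.
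$$
Apply (\ref{eq:dec}) to $f=-\lambda\delta xg_t\one_{F^c}$, and use Lemma \ref{lem:test} with $s=\lambda\delta\le\lambda T$. This gives
$$
\E\sum K(\theta,\phi)\one_{F^c}\le\E\sum\bar K\one_{F^c}-\Sigma_0/16+\cI/\lambda.
$$

Now apply Lemma \ref{lem:repair} to coordinate $i$, conditionally on $(\omega^1,\omega^2,Y_1,\ldots,Y_{i-1})$. Under this conditioning $\phi_i$ is a function of $Y_i$, and $\one_{F_i}$ is a function of $\omega^0$. By data processing and the chain rule, the mutual information terms sum to at most $I(\omega^0;\bY|\omega^1,\omega^2)$. By convexity and the chain rule, the terms $\cI_1$ sum to at most $\cI$. By (\ref{eq:far}) and (\ref{eq:par}), the term $C(\ell+\sqrt{\kappa\ell}\,\E_\theta|\xi|)$ is at most $\bar K/2$ on $F$.

The resulting vector is a function of $(\bY,\omega^1,\omega^2)$. It is thus a randomized estimator, and its risk is at least $\mathcal R$. Since $\sqrt{\kappa\ell}\le1/\lambda$, we conclude from (\ref{eq:info}) that
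\begin{equation}\label{eq:gain}
\mathcal R\le\E\sum\bar K-(\Sigma_0+\Sigma_1)/16+CH'/\lambda.
\end{equation}

\medskip
\noindent{\em Step 5. The gain dominates the variance.}
Put $G=\E\sum V\varrho(\delta_{01})$. We prove that
\begin{equation}\label{eq:var}
G+D/\kappa\le C(\Sigma_0+\Sigma_1+H'/\lambda).
\end{equation}

The key is the following pointwise bound on $F^c$:
\begin{equation}\label{eq:key}
\varrho(\delta)\,q(\theta,b'(t))\le C(J+\delta|x|\nu).
\end{equation}
By (\ref{eq:q}) and (\ref{eq:sc1}), $q(\theta,b'(t))\le b''(t)+9|x|$. As $\varrho(\delta)\le\min(\delta^2,\delta)$, (\ref{eq:sc2}) gives $\varrho(\delta)b''(t)\le CJ$. It remains to bound $\varrho(\delta)|x|$, and we may assume $\delta>0$.
\begin{itemize}
\item If $\nu\ge\varrho(\delta)/\delta$, it is at most $\delta|x|\nu$.
\item If $|\theta-t|\le\delta/4$, then $2J\ge\delta|x|/4$, so it is at most $8J$.
\item Otherwise $\nu<\varrho(\delta)/\delta\le\lambda T$ and $|\theta-t|>\delta/4$. Lemma \ref{lem:test} and (\ref{eq:par}) give
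\begin{equation}\label{eq:last}
|x|+\delta^2/\kappa\le C\varrho(\delta)/\delta.
\end{equation}
Hence $\delta\le C\kappa\lambda\le R$, so that $\varrho(\delta)=\eta\delta^2$. Using (\ref{eq:last}) again, $\delta\le C\kappa\eta$ and $|x|\le C\kappa\eta^2$. Thus $\varrho(\delta)|x|\le C\kappa\eta^3\delta^2=C\delta^2/\kappa\le CJ$.
\end{itemize}
This proves (\ref{eq:key}). The last case is where the exponent $2/3$ enters.

To pass from the pair $(1,2)$ to the pair $(0,1)$, put
$$
f^{jk}(y)=\lambda\varrho(\delta_{jk})\min\big\{\big(y-b'(\tfrac{\zeta^j+\zeta^k}2)\big)^2,1\big\}\one_{F^c}\in[0,1].
$$
For $0\le f\le1$ one has $\ln\E e^{-f}\le-\E f/2$ and $\ln\E e^f\le2\E f$. Two applications of (\ref{eq:dec}), with exchangeability in between, give
$$
\tfrac12\E\sum\E_\theta f^{01}\le\E\sum f^{01}(Y)+\cI=\E\sum f^{12}(Y)+\cI\le2\E\sum\E_\theta f^{12}+2\cI.
$$
By (\ref{eq:q}) and (\ref{eq:key}), the contribution of $F^c$ to $G$ is at most $C(\Sigma_0+\cI/\lambda)$. On $F$, (\ref{eq:abs}) and (\ref{eq:far}) give $V\varrho(\delta_{01})\le C\lambda T\bar K\le C\bar K$. This bounds $G$.

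We turn to $D=\E\sum\delta_{01}^2$. By exchangeability, $F^c$ contributes $\E\sum\delta_{12}^2\one_{F^c}\le8\kappa\Sigma_0$. By (\ref{eq:far}), $F\cap\{\delta_{01}\le T\}$ contributes at most $32\kappa\Sigma_1$. For the rest, exchangeability and (\ref{eq:gamma}) give
$$
\E\sum\delta_{01}^2\one_{\delta_{01}>T}\le4\E\sum(\zeta^0-\widetilde\theta)^2\one_{\delta_{01}>T}\le16\kappa\,\E\sum(K_0+W)\one_{\delta_{01}>T}.
$$
On this event $K_0\le4\bar K$. Also, (\ref{eq:dec}) and (\ref{eq:far}) give $\E\sum W\one_F\le2\cI+C\,\E\sum\one_F\le2\cI+C\Sigma_1$. This completes the proof of (\ref{eq:var}).

\medskip
\noindent{\em Step 6. The noise term.}
We show that for every $0<\alpha\le1$,
\begin{equation}\label{eq:noise}
\mathcal N\le C\alpha(G+D/\kappa)+C_\alpha(H/\eta+H'/\lambda),
\end{equation}
where $C_\alpha$ depends only on $\alpha$. For a $\mathcal G$-measurable vector $\bu$ and $s>0$ with $s\|\bu\|_\infty\le3$, (\ref{eq:dv}) and (\ref{eq:sc3}) give
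\begin{equation}\label{eq:lin}
\E\langle\bxi,\bu\rangle\le Cs\,\E\sum Vu^2+\cI(\bu)/s,\qquad\cI(\bu)=\E\,\mathrm{KL}(\Law(\bY|\bt,\bu)\|P_{\bt}).
\end{equation}
Always $\cI(\bu)\le\cI$. If $\bu$ is discrete, then $\cI(\bu)$ is also at most $\cI_0$ plus the conditional entropy of $\bu$ given $\bt$.

Let $\bv=\bz^1-\bz^0$, and let $[\cdot]$ denote coordinatewise truncation to $[-R,R]$. Since $\lambda(\psi(v)-[v])^2\le\varrho(|v|)$, (\ref{eq:lin}) with $s=\alpha\lambda$ gives
$$
\E\langle\bxi,\psi(\bv)-[\bv]\rangle\le C\alpha G+\cI/(\alpha\lambda).
$$

We bound $\E\langle\bxi,[\bv]\rangle$ by chaining. Let $h$ be the Huber function, equal to $u^2$ for $|u|\le R$ and to $2R|u|-R^2$ otherwise. The function
$$
\Omega(\bu)=\sum\{\eta Vh(u)+u^2/\kappa\}
$$
is even, convex and coercive. For $|v|\le T$ we have $\eta h(v)\le\varrho(|v|)$. For $|v|>T$,
$$
\eta Vh(v)\le v^2/\kappa+\kappa\eta^2R^2V\le v^2/\kappa+V\varrho(|v|),
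$$
because $V\le1$ and $\kappa\eta^2R^2=\kappa^{7/15}\le\lambda T^2$. Hence $\E\Omega(\bv)\le G+2D/\kappa$.

Let $z$ be the least positive integer with $\Omega(\bv)\le z/\eta$, so that $\E z\le1+\eta(G+2D/\kappa)$. The set
$$
\mathcal K=\{\bu\in E_{M^0}+E_{M^1}:\Omega(\bu)\le z/\eta\}
$$
is a symmetric convex body that contains $\bv$ and depends only on $(\bt,M^1,z)$. For each $l\ge1$, fix a cover of $\mathcal K$ by at most $(3\cdot4^l)^{d_{M^0}+d_{M^1}}$ translates of $4^{-l}\mathcal K$. Let $\bv^l$ be the center of the first translate containing $\bv$, and let $\bv^0=0$. By convexity, $\Omega(\bv-\bv^l)\le4^{-l}z/\eta$. Since $([u]-[u'])^2\le4h(u-u')$,
\begin{equation}\label{eq:link}
\sum V([v]-[v^l])^2\le4^{1-l}z/\eta^2,\qquad l\ge0.
\end{equation}

Let $l_*$ be the least integer with $2^{l_*}\eta\ge\lambda$, and put $\bu^l=[\bv^l]-[\bv^{l-1}]$ for $1\le l\le l_*$. Given $\bt$, the vector $\bu^l$ is determined by $M^1$, $z$ and two indices in the covers. Assigning code lengths $w_{M^1}$ and $2\ln(1+z)$ to the first two gives
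$$
\cI(\bu^l)\le ClH+2\E\ln(1+z).
$$
Apply (\ref{eq:lin}) to $\bu^l$ with $s=\alpha2^l\eta$, and to $[\bv]-[\bv^{l_*}]$ with $s=\alpha2^{l_*}\eta$. This is allowed since $\lambda R$ is small. By (\ref{eq:link}),
$$
\E\langle\bxi,[\bv]\rangle\le\frac C\eta\sum_{l\ge1}2^{-l}\Big\{\alpha\E z+\frac{lH+\E\ln(1+z)}\alpha\Big\}+\frac{\cI}{\alpha\lambda}.
$$
As $\ln(1+z)\le\alpha^2z+C_\alpha$ and $H\ge1$, (\ref{eq:noise}) follows.

\medskip
\noindent{\em Step 7. Conclusion.}
Combine (\ref{eq:bench}), (\ref{eq:gain}), (\ref{eq:var}) and (\ref{eq:noise}), taking for $\alpha$ a small absolute constant:
$$
\mathcal R\le\E K(\bt,\bz^0)-cD/\kappa+C(H/\eta+H'/\lambda).
$$
For large $\kappa$ we have $H'/\lambda\le H/\eta+D/(\kappa^2\lambda)$, and the last term is absorbed by $cD/\kappa$. Together with (\ref{eq:blur}), this proves the Claim. \qed

\subsection*{Proof of Theorem \ref{th:eps}}

For $\eps<\kappa^{-1/3}$ the result follows from Theorem \ref{th:sharp} and Jensen's inequality. Otherwise, repeat the preceding proof with
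$$
T=A\sqrt{\kappa\ell},\qquad\lambda=A^{-2}\{\kappa(\ell+1/\eps)\}^{-1/2},\qquad\varrho(\delta)=\lambda\min(\delta,T)^2,
$$
where $A$ is a large absolute constant. Then (\ref{eq:par}) holds, and Steps 2--4 are unchanged. The constants in Steps 2--5 do not depend on $A$.

In Step 5 only the case (\ref{eq:last}) changes. It now gives $\delta\le C\kappa\lambda$. One of $\zeta^1,\zeta^2$ lies on the opposite side of $t$ from $\theta$, so $\delta|x|\le2\max(K_1,K_2)\le4\bar K$. Hence $\varrho(\delta)|x|\le C\kappa\lambda^2\bar K$, and the right side of (\ref{eq:var}) acquires the additional term $C\kappa\lambda^2\,\E\sum\bar K$. Since $\kappa\lambda^2\le\eps/A^4$, for large $A$ (\ref{eq:gain}) yields
$$
\mathcal R\le(1+\eps)\E\sum\bar K-c(G+D/\kappa)+CH'/\lambda.
$$
In place of Step 6, apply (\ref{eq:lin}) directly to $\psi(\bv)$ to get $\mathcal N\le C\alpha G+\cI/(\alpha\lambda)$. Now use (\ref{eq:bench}) and (\ref{eq:blur}), and take $\alpha$ small. Since $\kappa\lambda\ge A^{-2}\kappa^{1/3}/2$ is large, the term $D/(\kappa^2\lambda)$ is again absorbed. We obtain
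$$
\mathcal R\le(1+\eps)\E K(\bt,\bz^*)+C(H+\ell\,\E d_{M^0})/\lambda,
$$
and Step 1 completes the proof. \qed

\subsection*{Proof of Theorem \ref{th:lower}}

For $0<\rho\le1/40$ put $B=\sqrt{\rho\kappa/2}$. In each case below $B\ge12$ once $\kappa_0$ is large. Take $a=1$, $\Theta=[-B,B]$ and
$$
b(\theta)=\ln(1+2\rho e^{-B}\cosh\theta)+\ln\{1+2\rho\cosh(\theta/B)\}.
$$
This is the family of $Y=Y'+Y''/B$, where $Y'$ and $Y''$ are independent with values in $\{-1,0,1\}$. We have $b''\le2$ on $\R$. On $\Theta$, $b''\ge B^{-2}P(Y''=0)P(Y''\ne0)\ge\rho/B^2$. Thus $\cu/\cl\le\kappa$.

Put $\mu=b'(B)$ and $K_*=K(B,0)$. Direct calculation gives
$$
\mu\ge\rho/2,\qquad b(B/2)-b(0)\le\rho,\qquad\rho B/4\le K_*\le\mu B,\qquad P_B(Y\ne0)=P_{-B}(Y\ne0)\le5\rho.
$$
All our priors have $\theta_i=B\sigma_i$ with $\sigma_i=\pm1$. Then
\begin{equation}\label{eq:loss}
K(\theta_i,s)=K_*-\mu\sigma_is+b(s)-b(0)\ge K_*-\mu\sigma_is.
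\end{equation}
Projection on $\Theta$ does not increase the loss, so we may assume $|\widehat\theta_i|\le B$.

For the first part let $N=\lfloor p/p_0\rfloor$. The design has $p_0$ disjoint blocks of $n_0$ rows. Each block supports $N$ columns, and any remaining columns are zero. The prior is independent across blocks, so it suffices to treat one block. Let $\rho_0\le1/40$ be a sufficiently small absolute constant.

\medskip
\noindent{\sc Case 1.} $\eps\le\rho_0$.

Take $\rho=\max(\eps,2\kappa^{-1/3})$. Then $\rho\le\rho_0$ and $\rho B\ge1$. Put $t=36\rho$ and $n_0=\lfloor c_0\rho^{-3}\ln(eN)\rfloor$, where $c_0$ is a small absolute constant. If $\rho_0$ is small enough in terms of $c_0$, Hoeffding's inequality and a union bound provide $N$ vectors in $\{-1,1\}^{n_0}$ whose pairwise inner products are at most $n_0/32$ in absolute value. These are the columns of the block.

Let $\bu$ be uniform over these vectors and their negatives. Given $\bu$, let the $\sigma_i$ be independent with means $tu_i$. The vector $B\bu/2$ is a multiple of a single column. By (\ref{eq:loss}) and $\rho\le2\mu\le2\rho\mu B$,
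\begin{equation}\label{eq:oracle}
(1+\eps)\E K(\theta_i,Bu_i/2)\le(1+\eps)(K_*-16\rho\mu B)\le K_*-15\rho\mu B.
\end{equation}

The $\chi^2$-divergence of $\Law(Y_i|\bu)$ from $(P_B+P_{-B})/2$ is at most $5\rho t^2$. Hence, with $s=\ln(eN)/128$ and $c_0$ small, $I(\bu;\bY)\le5\rho t^2n_0\le s/64$. Let $\bu'$ be a posterior copy of $\bu$, and put $\chi=\one_{\bu'=\bu}-\one_{\bu'=-\bu}$. Applying (\ref{eq:dv}) against the product of the marginals gives
$$
\E\chi\le\frac1s\Big\{I(\bu;\bY)+\frac{\cosh s-1}N\Big\}\le\frac1{64}+\frac{se^s}{2N}\le\frac1{32}.
$$
Therefore
$$
\frac1{n_0}\sum_i\E\{\E(u_i|\bY)\}^2=\frac{\E\langle\bu,\bu'\rangle}{n_0}\le\frac1{32}+\E\chi\le\frac1{16}.
$$
On $\{Y_i=0\}$ we have $\E(\sigma_i|\bY)=t\,\E(u_i|\bY)$. So the average over $i$ of $\E|\E(\sigma_i|\bY)|$ is at most $t/4+5\rho=14\rho$. By (\ref{eq:loss}), every estimator has average risk at least $K_*-14\rho\mu B$ per coordinate. Comparing with (\ref{eq:oracle}) and summing over the blocks,
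$$
\Delta_\eps(\widehat\bt,p_0)\ge p_0n_0\rho\mu B\ge c\,\frac B\rho\,p_0\ln(eN)\ge c\sqrt{\kappa/\rho}\;p_0\ln\frac{pe}{p_0},
$$
as required.

\medskip
\noindent{\sc Case 2.} $\eps>\rho_0$.

Take $\rho=\rho_0$ and $n_0=\lfloor\log_2(2N)\rfloor$. Choose the columns so that every vector in $\{-1,1\}^{n_0}$ equals one of them up to sign. Let the $\sigma_i$ be independent and symmetric. Then $\bt=X\bb$ for some $\bb\in\cb(p_0)$, so the approximation error is zero. On $\{Y_i=0\}$, which has probability at least $1/2$, the posterior of $\sigma_i$ is symmetric. By (\ref{eq:loss}), the Bayes risk is at least $p_0n_0K_*/2\ge c\sqrt\kappa\,p_0\ln(pe/p_0)$. This completes the first part.

\medskip
For the second part take $\rho=1/500$. Let the columns be the indicators of $p$ disjoint blocks of size $n_0=\lfloor B^2/400\rfloor$, and let the $\sigma_i$ be independent and symmetric. In one block put $S=\sum_i\sigma_i$, so that $\E|S|\ge\sqrt{n_0/3}$. By (\ref{eq:loss}), the coefficient $(B/2)\operatorname{sign}S$ has expected loss at most
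$$
n_0K_*-\mu B\sqrt{n_0/12}+n_0\rho.
$$
The variables $\E(\sigma_i|\bY)$ are independent, centered and bounded in absolute value by $\one_{Y_i\ne0}$. Hence any estimated coefficient, which we may again project on $[-B,B]$, has expected loss at least
$$
n_0K_*-\mu B\,\E|\E(S|\bY)|\ge n_0K_*-\mu B\sqrt{5\rho n_0}.
$$
The difference is at least $\rho(0.09B\sqrt{n_0}-n_0)\ge cB^2\ge c\kappa$. Summing over the blocks finishes the proof. \qed

\end{document}
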